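\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sB}{\mathsf{B}}
\allowdisplaybreaks

\begin{document}
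\title{Tracy-Widom law for signal-plus-noise matrices\\ without edge regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest singular values of an $M\times N$ matrix $Y=R+X$ with a deterministic signal $R$ and independent standardized noise entries. Nothing is assumed about the ratio $M/N$, the norm or the singular vectors of $R$, or the regularity of the spectral edge. For i.i.d.\ noise with a finite fourth moment, we prove the Tracy-Widom law ($TW_1$) under a single Lindeberg-type condition on the singular values of $R$. In this generality the fourth moment is necessary. We also show that the largest singular values are universal whenever their fluctuation scale tends to zero. In that regime, and in every regime if the noise is Gaussian, the Lindeberg-type condition is necessary and sufficient for convergence to the Airy$_1$ point process.
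\end{abstract}

\section{Introduction}
The signal-plus-noise model describes an $M\times N$ data matrix as a sum
\begin{equation}
Y=R+X
\end{equation}
of a deterministic matrix $R$, with singular values $d_1\ge\dots\ge d_M$, and a random matrix $X$ with independent entries of mean zero and variance one. Its global spectrum was determined in \cite{DS}. The right edge of the spectrum of $YY^{\top}$ is the value of an explicit rational function at its largest critical point $\xi>d_1^2$, see \cite{LV}.

Zhang and Pan \cite{ZP} proved that the largest eigenvalue of $YY^\top$ has Tracy-Widom fluctuations when $R$ is diagonal, the noise has all moments, and
\begin{equation}\label{regular}
M\asymp N,\qquad \|R\|=O(\sqrt N),\qquad \xi-d_1^2\ge cN .
\end{equation}
The last condition is called regularity of the edge. In the journal version, Zhang, Liu and Pan \cite{ZLP} found a necessary and sufficient tail condition on the noise at a regular edge, in the spirit of \cite{LY,DY18}. Hu, Hu and Bai \cite{HHB} recently treated a general $R$ together with a population covariance matrix, again under \eqref{regular} and with all moments. Ding and Yang \cite{DYa,DYb} allow a small noise level when the spectrum of $R$ itself has a square root edge. For Dyson Brownian motion with general initial data and a regular limiting edge, see \cite{HXX}.

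Condition \eqref{regular} is not the true boundary of the Tracy-Widom regime. In related Gaussian models the law persists for a spike that approaches its critical value slowly enough \cite{BBP,BV}, and for a supercritical spike of growing multiplicity \cite{P06}. It also persists for $R=0$ and $M/N\to0$ \cite{EK,P09}. In this paper we locate the boundary. All three conditions in \eqref{regular} are replaced by
\begin{equation}\label{lind}
K:=\sum_{i=1}^M\Big(\frac{\xi-d_1^2}{\xi-d_i^2}\Big)^3\longrightarrow\infty ,
\end{equation}
at an arbitrarily slow rate. Like Lindeberg's condition, \eqref{lind} says that no single term dominates the sum which determines the scale of the fluctuations. Under \eqref{regular} one has $K\asymp N$.

Since $K$ may be much smaller than $\log N$, our estimates cannot lose a factor $N^\epsilon$ or use a union bound over the entries. The proof has three parts. First, we prove a local law for Gaussian noise whose constants do not depend on $M$, $N$ or $R$. We use the method of characteristics (see \cite{AH}), with a random characteristic as in \cite{SW}. Our characteristic is real, and we evolve it together with its derivative in the initial point. Second, we verify the edge loop equations and apply the theorem of Bourgade and Huang \cite{BH} that these characterize the Airy point process. This theorem is the one deep result that we import. Third, we pass to general noise by a Green function comparison. The test function carries a cutoff which supplies all the a priori bounds, so no local law for non-Gaussian noise is needed.

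We point out two limits of the results. The necessity of \eqref{lind} is proved for the joint convergence of the top eigenvalues, with their natural centering and scaling; we do not prove it for the marginal law of the largest one alone. Also, the noise is white, so the population covariance matrices of \cite{HHB} are not covered.

Section 2 contains the statements and Section 3 the preliminaries. In Section 4 we deduce the main theorems from the Gaussian case and a comparison proposition, which is proved in Section 5. The local law is proved in Section 6. Section 7 treats the loop equations and completes the Gaussian case.

\section{Main Results}
\subsection{Tracy-Widom law for an arbitrary signal}
All matrices are real. Limits are taken as $N\to\infty$, and $M\le N$ and $R$ may depend on $N$ in any way. For an $M\times N$ matrix $B$ put $\mH(B)=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$, and let
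\[
A=\mH(R),\qquad W=\mH(X),\qquad H=A+W .
\]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H$. The first $M$ of them are the singular values of $Y$. Let $P_1$ and $P_2$ be the projections onto the first $M$ and the last $N$ coordinates.

On the set of matrices $\Omega=\omega_1P_1+\omega_2P_2$ with $\Omega>A$, the function $\omega_1+\omega_2+\Tr(\Omega-A)^{-1}$ is strictly convex, and it diverges at the boundary and at infinity. From now on $\Omega$ is its minimizer. Define
\begin{equation}\label{defs}
\Pi=(\Omega-A)^{-1},\qquad E_+=\tfrac12(\omega_1+\omega_2+\Tr\Pi),\qquad \sigma=\tfrac12(\Tr\Pi^3)^{1/3},\qquad \hl_k=\frac{\lambda_k-E_+}{\sigma},
\end{equation}
and define $K$ by \eqref{lind} with $\xi=\omega_1\omega_2$. The expression for $E_+$ is a form of Lehner's formula \cite{Le}. Minimizing first with $\omega_1\omega_2=w$ fixed, we find
\[
E_+^2=\min_{w>d_1^2}\big\{w(1+f(w))^2+(N-M)(1+f(w))\big\},\qquad f(w)=\sum_{i=1}^M\frac1{w-d_i^2},
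\]
and $\xi$ is the only critical point in $(d_1^2,\infty)$. So $\xi/N$ and $E_+^2/N$ are the quantities $\xi_r$ and $\lambda_r$ of \cite{ZP}, where $Y$ is divided by $\sqrt N$.

\begin{assumption}\label{A1}
The entries $x_{ij}$ of $X$ are independent, with $\E x_{ij}=0$ and $\E x_{ij}^2=1$. There is a bounded function $\varepsilon(t)$, independent of $N$ and decreasing to $0$, such that $\bP(|x_{ij}|>t)\le\varepsilon(t)t^{-4}$ for $t>0$.
\end{assumption}

\begin{assumption}\label{A2}
$\sigma\,\mathfrak m\to0$, where $\mathfrak m=1+\max_{i,j}\E[x_{ij}^4;\,|x_{ij}|\le\sqrt N]$.
\end{assumption}

If the fourth moments are bounded, Assumption \ref{A2} says that $\sigma\to0$. It then follows from \eqref{lind}, because $\sigma\le CK^{-1/6}$ by Lemma \ref{det}. In general Assumption \ref{A1} gives $\mathfrak m=o(\log N)$, so $\sigma=O(1/\log N)$ suffices.

Let $a_1>a_2>\cdots$ be the Airy$_1$ point process. Its top point $a_1$ has the type-1 Tracy-Widom law.

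\begin{Th}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, or that $X$ has i.i.d.\ standard Gaussian entries. Then $(\hl_1,\dots,\hl_k)$ converges in distribution to $(a_1,\dots,a_k)$ for every $k$ if and only if $K\to\infty$.
\end{Th}

\begin{Cor}\label{cor}
Let the entries of $X$ be i.i.d.\ copies of a fixed variable $x$ with mean zero and variance one.
\begin{enumerate}
\item[(i)] $\hl_1$ converges to $TW_1$ for every sequence $(M,R)$ with $K\to\infty$ if and only if $\E x^4<\infty$.
\item[(ii)] Fix a sequence with $M\asymp N$, $\|R\|=O(\sqrt N)$ and $K\ge(\log N)^6$. Then $\hl_1$ converges to $TW_1$ if and only if $t^4\bP(|x|>t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{Cor}

Universality holds beyond the Tracy-Widom regime. We write $\E^G$ and $\bP^G$ for the model with the same $R$ and standard Gaussian noise.

\begin{Th}\label{univ}
Under Assumptions \ref{A1} and \ref{A2}, the sequence $\hl_1$ is tight, and for every $k$ and every continuous function $F$ on $[-\infty,\infty]^k$,
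\[
\E F(\hl_1,\dots,\hl_k)-\E^GF(\hl_1,\dots,\hl_k)\longrightarrow0 .
\]
\end{Th}

\begin{Rem} Four examples show the range of these statements.

Example 1. Under \eqref{regular} we have $\xi\le E_+^2=O(N)$, hence $K\asymp N$. So the main theorem of \cite{ZP} is a special case. For their example $M=N$, $R=\sqrt N I$, one finds $E_+^2/N=27/4$ and $2E_+\sigma/N=(27/4)^{2/3}N^{-2/3}$, in agreement with their constants.

Example 2. If $d_1=\dots=d_r$, then $K\ge r$. So \eqref{lind} holds as soon as $r\to\infty$, whatever the size of $d_1$ and the other singular values. For $R=0$ we get the Tracy-Widom law under a fourth moment, with $M\to\infty$ arbitrarily slowly.

Example 3. Let $M=N$ and let $R$ have rank one. Then $K\to\infty$ exactly when $N^{-1/6}(\sqrt N-d_1)\to\infty$, that is, below the critical window. Moreover $\sigma\to0$ exactly when $d_1\le(1+o(1))\sqrt N$. So Theorem \ref{univ} includes critical and weakly supercritical spikes.

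Example 4. If the only nonzero entry of $R$ is $R_{11}\gg N$, then $\sigma\asymp1$ and $\lambda_1=R_{11}+x_{11}+o(1)$ in probability. So Theorem \ref{univ} fails without $\sigma\to0$; compare \cite{CDF}.
\end{Rem}

\subsection{Local law for an arbitrary signal}
Let $G(z)=(z-H)^{-1}$. We write $|\bu|$ for the Euclidean norm of a vector and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The next two results hold for all $M\le N$ and all $R$. Bounds with the weights $|\Pi\bu||\Pi\bv|$ appear in \cite{DYa}, for regular signals and with a factor $N^\epsilon$.

\begin{Th}\label{local}
Let $X$ be Gaussian, $p\ge1$, and let $\mathcal D\subset\mathbb C\setminus\mathbb R$ be compact. There is a constant $C$, depending only on $p$ and $\mathcal D$, such that for $w\in\mathcal D$ and deterministic $\bu,\bv\in\mathbb R^{M+N}$,
\[
\big\|\bu^\top\big(G(E_++\sigma w)-\Pi\big)\bv\big\|_p\le C\sigma^{-1}|\Pi\bu|\,|\Pi\bv| .
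\]
\end{Th}

\begin{Prop}\label{tail}
Let $X$ be Gaussian and $\ell(y)=\log(1+y)-y+y^2/2$. For $\theta,t\ge0$,
\begin{equation}\label{laplace}
\log\E e^{\theta\hl_1}\le\tfrac12\Tr\ell(\theta\Pi/\sigma)\le\tfrac43\theta^3,\qquad \bP(\hl_1\ge t)\le e^{-t^{3/2}/3}.
\end{equation}
Moreover $\bP(\hl_1\le-t)\le C_pt^{-p}$ for every $p\ge1$, where $C_p$ depends only on $p$.
\end{Prop}

\section{Preliminaries}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $M$, $N$ and $R$. Scalars are identified with multiples of the identity. Put $J=P_1-P_2$ and
\[
\mS(B)=\Tr(P_2B)P_1+\Tr(P_1B)P_2,\qquad \mT(B)=\tfrac12(B-JBJ).
\]
The map $\mT$ keeps the off-diagonal blocks and is a contraction in every Schatten norm. We label the noise entries by $e=(i,j)$ with $i\le M<j\le M+N$, and set $V_e=\be_i\be_j^\top+\be_j\be_i^\top$. Thus $W=\sum_ex_eV_e$. The derivative in the direction $V_e$ is $\partial_e$. For symmetric $B$,
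\begin{equation}\label{contract}
\sum_eV_eBV_e=\mS(B)+\mT(B),\qquad \sum_e\Tr(V_eB)V_e=2\mT(B).
\end{equation}

\begin{Lemma}\label{det}
Let $\varrho=\|\Pi\|/\sigma$. Then
\begin{gather}
\Tr P_1\Pi^2=\Tr P_2\Pi^2=1,\qquad \Omega+\mS(\Pi)=E_+,\qquad \Tr J\Pi=(M-N)/E_+,\label{det1}\\
M^{-1}\le4\sigma^2\le\varrho\le2,\qquad N\le8E_+^2,\qquad E_+^{-1}\le8\sigma^3,\qquad \varrho^{-3}\asymp K.\label{det2}
\end{gather}
\end{Lemma}
\begin{proof}
The first identity is the stationarity of $\Omega$. Let $t_a=\Tr P_a\Pi$. Since $JA=-AJ$, we have $\Pi J+J\Pi=2\Pi J\Omega\Pi$. Taking the trace gives $t_1-t_2=\omega_1-\omega_2$, hence $\omega_1+t_2=\omega_2+t_1=E_+$. As $JA$ is antisymmetric,
\[
M-N=\Tr J(\Omega-A)\Pi=\omega_1t_1-\omega_2t_2=E_+(t_1-t_2).
\]
The first chain in \eqref{det2} follows from $\|\Pi\|^3\le8\sigma^3\le2\|\Pi\|$ and $1=\Tr P_1\Pi^2\le M\|\Pi\|^2$. Since $\Omega+A=J(\Omega-A)J>0$, we have $\Omega-A\le2\Omega\le2E_+$. So $\Pi\ge(2E_+)^{-1}$, and $\Tr\Pi^2=2$ gives the next two bounds.

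In a basis of singular vectors, $\Pi$ is a direct sum of $M$ blocks of size two and $N-M$ scalars $1/\omega_2$. The $i$-th block has trace $(\omega_1+\omega_2)/(\xi-d_i^2)$. Its norm $p_i$ is comparable to its trace and is at least $1/\omega_2$. Also $(N-M)\omega_2^{-2}\le1\le\sum_{i\le M}p_i^2$ by \eqref{det1}. Hence $\Tr\Pi^3\asymp\sum_{i\le M}p_i^3\asymp K\|\Pi\|^3$.
\end{proof}

We use the following special case ($\beta=1$) of the edge convergence criterion in \cite[Section 1.1]{BH}.

\begin{Th}[Bourgade and Huang]\label{BHthm}
Let $m_N(w)=c_N+\sum_k(y_k-w)^{-1}$, where $c_N\in\mathbb R$ and $(y_k)$ is a finite random configuration on $\mathbb R$. Suppose that $m_N(w)$ has all moments for $w\notin\mathbb R$, and that for every $q\ge0$,
\begin{equation}\label{loop}
\E\Big[\big(m_N(w)^2+m_N'(w)-w\big)\prod_{j=1}^qm_N(w_j)+2\sum_{j=1}^q\partial_{w_j}\frac{m_N(w)-m_N(w_j)}{w-w_j}\prod_{l\ne j}m_N(w_l)\Big]\to0
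\end{equation}
uniformly for $w,w_1,\dots,w_q$ in compact subsets of $\mathbb C\setminus\mathbb R$. Then $\sum_k\delta_{y_k}$ converges in distribution, for the vague topology, to the Airy$_1$ point process.
\end{Th}

For the necessity of \eqref{lind} we need two standard facts, see \cite{RRV,Vi}:
\begin{equation}\label{airy}
\log\bP(a_1>t)\sim-\tfrac23t^{3/2}\quad(t\to\infty),\qquad a_k\sim-(3\pi k/2)^{2/3}\ \text{ a.s.}\quad(k\to\infty).
\end{equation}

\section{Green function comparison and Proof of Theorems \ref{main} and \ref{univ}}
\subsection{A norm for Green functions}
Let $\kappa_e=\E x_e^3$, which is bounded under Assumption \ref{A1}. Put
\[
\mu_k=|\Pi\be_k|,\qquad \nu_k=\sigma^{-2}+\sigma^{-1}\mu_k^{-2/3},\qquad Q=\sum_{e=(i,j)}\kappa_e\Pi_{ii}\Pi_{jj}V_e .
\]
We have $\Pi_{kk}\le\mu_k\le2\sigma$ and $\sum\mu_k^2=2$. By Jensen's inequality $\sum\mu_k^3\le\Tr\Pi^3$. Therefore
\begin{equation}\label{musum}
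\sum_k\mu_k^r\lesssim\sigma^r\ \ (r\ge3),\qquad \sum_k\mu_k^{5/2}\lesssim\sigma^{3/2},\qquad \sum_k\nu_k^{-3}\lesssim\sigma^3,\qquad \|Q\|_{\HS}\lesssim1 .
\end{equation}
With $|Q|=(Q^2)^{1/2}$, define a finite measure on $\mathbb R^{M+N}$ by
\[
\nu=\sum_k\nu_k\delta_{\be_k}+\sigma^2\mathcal N(0,I)+\sigma^{-2}\mathcal N(0,|Q|).
\]
It gives norms on vectors and on square matrices:
\begin{align*}
|\bu|_*^4&=\int(\zeta^\top\bu)^4\,d\nu(\zeta)=\sum_k\nu_ku_k^4+3\sigma^2|\bu|^4+3\sigma^{-2}(\bu^\top|Q|\bu)^2,\\
\|B\|_*^4&=\iint(\zeta^\top B\zeta')^4\,d\nu(\zeta)\,d\nu(\zeta')+\Big(\sum_k\nu_kB_{kk}^2\Big)^2 .
\end{align*}
Note that $\|\bu\bv^\top\|_*\le2|\bu|_*|\bv|_*$ and $\sigma\|B\|_{\HS}\le\|B\|_*$. By \eqref{musum} and $\Tr\Pi^4\lesssim\sigma^4$,
\begin{equation}\label{nuPi}
\int|\Pi\zeta|^4\,d\nu\le\sum_k\nu_k\mu_k^4+3\sigma^2(\Tr\Pi^2)^2+3\sigma^{-2}(\Tr\Pi^2|Q|)^2\lesssim\sigma^2 .
\end{equation}

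Fix $L\ge2$ and let $E=E_++L\sigma$. In Sections 4 and 5 we write $G=(E-H)^{-1}$ and $\Gamma=G-\Pi$, and we set
\[
\mG_\Lambda=\{H:\ H<E,\ \|\Gamma\|_*\le\Lambda\}.
\]

\begin{Lemma}\label{good}
For every $\delta>0$ there are $L$ and $\Lambda$, independent of $M,N,R$, with $\bP^G(H\in\mG_\Lambda)\ge1-\delta$.
\end{Lemma}
\begin{proof}
By Proposition \ref{tail} we can choose $L$ so that $\Xi=\{\hl_1\le L-1\}$ has probability at least $1-\delta/2$. Let $z=E+i\sigma$. On $\Xi$,
\[
|\bu^\top(G-G(z))\bv|\le2\sigma|G(z)\bu||G(z)\bv|,\qquad \sigma|G(z)\bu|^2=|\Im\,\bu^\top(G(z)-\Pi)\bu|.
\]
Theorem \ref{local} then gives $\|1_\Xi\,\bu^\top\Gamma\bv\|_4\le C_L\sigma^{-1}|\Pi\bu||\Pi\bv|$. By \eqref{nuPi}, $\E^G1_\Xi\|\Gamma\|_*^4\le C_L$, and Markov's inequality applies.
\end{proof}

\subsection{Green function comparison}
Fix a polynomial $\varphi$, and a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
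\begin{equation}\label{Phi}
\Phi(H)=\varphi\big(\Tr(\sigma G)^3,\dots,\Tr(\sigma G)^q\big)\,\chi\big(\|G-\Pi\|_*^4/\Lambda^4\big)\quad\text{if }H<E,
\end{equation}
and $\Phi(H)=0$ otherwise. This is a smooth function, because it vanishes outside $\mG_{2\Lambda}$, which is a compact subset of $\{H<E\}$.

\begin{Prop}\label{comp}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and that $\Phi\ge0$. There are constants $C,c>0$, depending only on $\Lambda,\varphi,\chi$ and $\varepsilon(\cdot)$, such that for large $N$,
\[
\E\Phi(H)\ge\E^G\Phi(H)-C\big(\sigma^{1/4}+\sigma\mathfrak m+\varepsilon(c/\sigma)\big).
\]
\end{Prop}

\begin{Prop}\label{gauss}
Theorem \ref{main} holds for Gaussian $X$.
\end{Prop}

These are proved in Sections 5 and 7. We now deduce the main results.

\begin{proof}[Proof of Theorem \ref{univ}]
We may assume $0\le F\le1$. Given $\delta>0$, take $L$ and $\Lambda$ from Lemma \ref{good}. On $\mG_{2\Lambda}$ the eigenvalues $r_l=(L-\hl_l)^{-1}$ of $\sigma G$, completed by zeros, belong to the set
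\[
\Big\{r_1\ge r_2\ge\dots\ge0,\ \sum_lr_l^2\le(2\Lambda+2)^2\Big\}.
\]
This set is compact in the product topology. The power sums of order at least three are continuous on it and separate its points. The function $F(L-1/r_1,\dots,L-1/r_k)$ is also continuous. By the Stone-Weierstrass theorem there is a polynomial $\varphi$ in these power sums with $F\le\varphi\le F+\delta$ on the set. Then $\Phi\ge0$, and Proposition \ref{comp} gives
\[
\E F+\delta\ge\E\Phi\ge\E^G\Phi-o(1)\ge\E^GF-\delta-o(1).
\]
The same bound for $1-F$ gives the reverse inequality. Tightness now follows from Proposition \ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{univ} with Proposition \ref{gauss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both sufficiency statements follow from Theorem \ref{main} and the comments after Assumption \ref{A2}.

For necessity in (i), suppose $\E x^4=\infty$ and take $R=0$, so that $K=M$ and $E_+=\sqrt M+\sqrt N$. First fix $M$. The off-diagonal part of $XX^\top$ has expected squared Hilbert-Schmidt norm at most $M^2N$. So $\lambda_1^2=\max_i\sum_jx_{ij}^2+O_{\bP}(\sqrt N)$. A sum of $N$ i.i.d.\ variables of infinite variance gives mass $o(N^{-1/2})$ to intervals of unit length, uniformly in the interval \cite{Es}. It follows that $\bP(|\lambda_1-E_+|\le1)\to0$. By a diagonal argument this remains true along some sequence $M\to\infty$. For that sequence $\sigma\to0$, so $\hl_1$ is not tight.

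For necessity in (ii) we argue as in \cite{LY}. If $\limsup t^4\bP(|x|>t)>0$, then for every $C$ the probability that $\max|x_{ij}|>C\sqrt N$ does not tend to zero. Since $\lambda_1\ge\max|x_{ij}|-\|R\|$, $E_+=O(\sqrt N)$ and $\sigma\le1$, again $\hl_1$ is not tight.
\end{proof}

\section{Derivatives of Green functions and Proof of Proposition \ref{comp}}
\subsection{Derivatives of Green functions}
This subsection is deterministic. We take $H\in\mG_{\Lambda'}$, and constants may depend on $\Lambda'$. For $e=(i,j)$, put
\[
G_i=G\be_i,\qquad g_i=G_{ii},\qquad h_i=|G_i|_*^2,\qquad \vartheta_e=\sqrt{g_ig_j},\qquad \gamma_e=\frac{h_i}{g_i}+\frac{h_j}{g_j}.
\]

\begin{Lemma}\label{apriori}
We have
\begin{gather}
\|G\|_{\HS}\lesssim\sigma^{-1},\quad |G_i|^2\le h_i/\sigma,\quad g_i\lesssim\sigma,\quad \sum_ig_i^2\lesssim1,\quad \sum_i|\Gamma_{ii}|^{3/2}\lesssim\sigma^{3/4},\label{ap1}\\
|G\bu|_*^2\lesssim\bu^\top G\bu\quad\text{for every }\bu,\label{ap2}\\
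\sum_ih_i^2\lesssim\sigma^2,\qquad \sum_ih_i^{3/2}\lesssim\sigma^{3/4},\qquad \|GQG\|_*\lesssim\sigma.\label{ap3}
\end{gather}
Consequently
\begin{equation}\label{ap4}
\vartheta_e\lesssim\sigma,\qquad \gamma_e\lesssim1,\qquad \sum_e\vartheta_e^4\lesssim1,\qquad \sum_e\vartheta_e^4\gamma_e\lesssim\sigma .
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{musum} and H\"older's inequality, for any numbers $y_i\ge0$,
\begin{equation}\label{holder}
\sum_i\nu_iy_i^2\lesssim1\quad\text{implies}\quad \sum_iy_i^2\lesssim\sigma^2\ \text{ and }\ \sum_iy_i^{3/2}\lesssim\sigma^{3/4}.
\end{equation}
With $y_i=|\Gamma_{ii}|$, this and the definition of the norms give \eqref{ap1}.

For \eqref{ap2}, let $U:\mathbb R^{M+N}\to L^4(\nu)$ send $\bu$ to the function $\zeta\mapsto\zeta^\top\bu$. By duality and H\"older's inequality,
\[
\|UG^{1/2}\|_{2\to4}^2=\|UGU^*\|_{4/3\to4}\le\|U\Pi^{1/2}\|_{2\to4}^2+\|\Gamma\|_* .
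\]
If $\bu=\Pi^{1/2}\bv$ with $|\bv|=1$, then $|\bu|^2\le2\sigma$ and $u_k^2\le\mu_k$. Since $\nu_k\mu_k\lesssim\sigma^{-1}$, we get $|\bu|_*\lesssim1$. So the right side is bounded, which proves \eqref{ap2}.

For the sums in \eqref{ap3}, use $h_i\le2|\Gamma\be_i|_*^2+2|\Pi\be_i|_*^2$. The first part is covered by \eqref{holder}, because $\sum\nu_i|\Gamma\be_i|_*^4\le\|\Gamma\|_*^4$. For the second part, $\Pi_{ki}^2\le\mu_k^{2/3}\mu_i^{4/3}$ gives
\[
|\Pi\be_i|_*^4\lesssim\sigma^{-2}\mu_i^4+\sigma^{-1}\mu_i^{10/3},
\]
and \eqref{musum} applies. Next let $q(\zeta)=\big||Q|^{1/2}G\zeta\big|$. Then $|\zeta^\top GQG\zeta'|\le q(\zeta)q(\zeta')$, so $\|GQG\|_*^2\lesssim\int q^4d\nu$. Since $q(\zeta)^4\lesssim|\Pi\zeta|^4+\sigma^2|\Gamma\zeta|_*^4$, this integral is $O(\sigma^2)$ by \eqref{nuPi}.

Finally, $h_i\lesssim g_i$ by \eqref{ap2}, and $\sum_e\vartheta_e^4\gamma_e\le\sum_ig_ih_i\sum_jg_j^2\lesssim\sigma$ by the Cauchy-Schwarz inequality.
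\end{proof}

Write the right side of \eqref{Phi} as $\Psi(G)$, with $\Psi$ defined on all real square matrices. On the support of $\Psi$, both $\|G-\Pi\|_*$ and $\sigma\|G\|_{\HS}$ are bounded. The function $\|\cdot\|_*^4$ is a quartic form. By polarization, and by $\sigma\|B\|_{\HS}\le\|B\|_*$ for the traces,
\begin{equation}\label{Psi}
|\Psi^{(l)}[B_1,\dots,B_l]|\lesssim\|B_1\|_*\cdots\|B_l\|_*,\qquad 0\le l\le4 .
\end{equation}

\begin{Lemma}\label{stab}
Let $|t|\le1/(4\vartheta_e)$. Then $H+tV_e\in\mG_{\Lambda''}$ for a constant $\Lambda''=\Lambda''(\Lambda')$, and
\[
|\partial_e^l\Phi(H+tV_e)|\lesssim\vartheta_e^l\gamma_e\quad(1\le l\le4),\qquad \vartheta_e(H+tV_e)\lesssim\vartheta_e,\qquad \gamma_e(H+tV_e)\lesssim\gamma_e ,
\]
where the right sides are evaluated at $H$.
\end{Lemma}
\begin{proof}
We have $\|G^{1/2}V_eG^{1/2}\|\le2\vartheta_e$. So $H+tV_e<E$, and $G^t:=(E-H-tV_e)^{-1}$ lies between $\frac23G$ and $2G$. Let $\mathbf V$ have the two columns $G_i/\sqrt{g_i}$ and $G_j/\sqrt{g_j}$. Put $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathbf C=I+(G_{ij}/\vartheta_e)\Sigma$, so that $\|\mathbf C\|\le2$. The resolvent expansion reads
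\[
G^t=G+\sum_{n\ge1}(t\vartheta_e)^n\,\mathbf V\Sigma(\mathbf C\Sigma)^{n-1}\mathbf V^\top .
\]
The columns of $\mathbf V$ have $*$-norm at most $\gamma_e^{1/2}$, and $|\mathbf V^\top\be_i|^2\le2g_i$. Hence $\|G^t-G\|_*\lesssim\gamma_e$, $\|\partial_t^lG^t\|_*\lesssim\vartheta_e^l\gamma_e$ and $|G^t\be_i|_*^2\lesssim g_i\gamma_e$, and likewise for $j$. The lemma follows from \eqref{Psi}, the chain rule and $\gamma_e\lesssim1$.
\end{proof}

\begin{Lemma}\label{third}
$\big|\sum_e\kappa_e\partial_e^3\Phi(H)\big|\lesssim\sigma^{1/4}$.
\end{Lemma}
\begin{proof}
Extend $\kappa_e$ to a symmetric array $\kappa_{ij}$ that vanishes on the diagonal blocks. Put
\[
\by_i=\sum_j\kappa_{ij}g_jG_j,\qquad \tilde\by_i=\sum_j\kappa_{ij}\Pi_{jj}G_j .
\]
These are images under $G$ of vectors of bounded length. By \eqref{ap1} and \eqref{ap2},
\[
|\by_i|_*+|\tilde\by_i|_*\lesssim\sigma^{-1/2},\qquad |\be_i^\top\by_i|\lesssim(h_i/\sigma)^{1/2}.
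\]
With $B_e=G_iG_j^\top+G_jG_i^\top$ and $B'_e=g_jG_iG_i^\top+g_iG_jG_j^\top$, we have
\begin{gather*}
\partial_eG=B_e,\qquad \tfrac12\partial_e^2G=B'_e+G_{ij}B_e,\qquad \tfrac16\partial_e^3G=(g_ig_j+G_{ij}^2)B_e+2G_{ij}B'_e,\\
\partial_e^3\Phi=\Psi'''[B_e,B_e,B_e]+3\Psi''[B_e,\partial_e^2G]+\Psi'[\partial_e^3G].
\end{gather*}
We multiply by $\kappa_e$, sum over $e$, and use \eqref{Psi} and Lemma \ref{apriori}.

The term with $\Psi'''$ is at most a constant times $(\sum h_i^{3/2})^2\lesssim\sigma^{3/2}$. In the term with $\Psi''$, the part containing $G_{ij}$ is at most a constant times $\sum|G_{ij}|h_ih_j\le\|G\|_{\HS}\sum h_i^2\lesssim\sigma$. The other part is
\[
\sum_e\kappa_e\Psi''[B_e,B'_e]=\sum_i\Psi''[G_i\by_i^\top+\by_iG_i^\top,\,G_iG_i^\top]=O\Big(\sigma^{-1/2}\sum_ih_i^{3/2}\Big)=O(\sigma^{1/4}).
\]
For the term with $\Psi'$ we bound three matrices. The first two satisfy
\[
\Big\|\sum_e\kappa_eG_{ij}^2B_e\Big\|_*\lesssim\sum_ih_i|G_i|^2\lesssim\sigma,\qquad
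\Big\|\sum_e\kappa_eG_{ij}B'_e\Big\|_*\lesssim\sum_ih_i|\be_i^\top\by_i|\lesssim\sigma^{1/4}.
\]
Since $g_ig_j=\Pi_{ii}\Pi_{jj}+\Gamma_{ii}g_j+\Pi_{ii}\Gamma_{jj}$, the third is
\[
\sum_e\kappa_eg_ig_jB_e=GQG+\sum_i\Gamma_{ii}\big(G_i\by_i^\top+\tilde\by_iG_i^\top\big).
\]
Its $*$-norm is at most a constant times $\sigma+\sigma^{-1/2}\big(\sum|\Gamma_{ii}|^{3/2}\big)^{2/3}\big(\sum h_i^{3/2}\big)^{1/3}\lesssim\sigma^{1/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{comp}}
Let $b_e$ be independent centered variables whose two values are the roots of $t^2=\kappa_et+1$. Then $b_e$ has the same first three moments as $x_e$, and $|b_e|\le t_0$ for a constant $t_0\ge2$. We compare Gaussian noise with $(b_e)$, and then $(b_e)$ with $(x_e)$.

Let $\Lambda_1=\Lambda''(2\Lambda)$ and $\Lambda_2=\Lambda''(\Lambda_1)$. Since $\vartheta_e\lesssim\sigma\to0$, Lemma \ref{stab} shows that for large $N$, changing one entry by at most $2t_0$ maps $\mG_{2\Lambda}$ into $\mG_{\Lambda_1}$, and $\mG_{\Lambda_1}$ into $\mG_{\Lambda_2}$.

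\medskip\noindent\textbf{Step 1.} Let $H$ have noise entries $\sqrt\theta\,b_e+\sqrt{1-\theta}\,z_e$, with $z_e$ independent standard Gaussians. We use Gaussian integration by parts in $z_e$. In $b_e$ we use the cumulant expansion (as in \cite{KKP})
\[
\E b_ef(b_e)=\E f'(b_e)+\tfrac12\kappa_e\E f''(b_e)+O\Big(\sup_{|t|\le t_0}|f'''(t)|\Big),
\]
which follows from Taylor's formula. This gives
\[
\frac{d}{d\theta}\E\Phi(H)=\frac{\sqrt\theta}4\,\E\sum_e\kappa_e\partial_e^3\Phi(H)+O\Big(\E\sum_e\sup_{|t|\le2t_0}|\partial_e^4\Phi(H+tV_e)|\Big).
\]
Both sums vanish unless $H\in\mG_{\Lambda_1}$. By Lemmas \ref{stab} and \ref{third} and by \eqref{ap4}, the derivative is $O(\sigma^{1/4})$.

\medskip\noindent\textbf{Step 2.} We use the interpolation of \cite{KY}. Independently for each $e$, let the noise entry of $H$ be $x_e$ with probability $\theta$ and $b_e$ otherwise. Let $H^e$ be $H$ with this noise entry set to zero. Then
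\[
\frac{d}{d\theta}\E\Phi(H)=\sum_e\E\big[\Phi(H^e+x_eV_e)-\Phi(H^e+b_eV_e)\big].
\]
If $H^e\notin\mG_{\Lambda_1}$, the second term in the bracket vanishes, so the bracket is nonnegative. This is where $\Phi\ge0$ is used.

Suppose $H^e\in\mG_{\Lambda_1}$, and evaluate $\vartheta_e$ and $\gamma_e$ at $H^e$. Let $T=\min\{1/(4\vartheta_e),\sqrt N\}$. By \eqref{det2} and \eqref{ap4}, $T\ge c/\sigma$. The cubic Taylor polynomial of $t\mapsto\Phi(H^e+tV_e)$ at $0$ has the same mean at $x_e$ and at $b_e$. By Lemma \ref{stab} and the boundedness of $\Phi$, the remainder is $O(\vartheta_e^4\gamma_et^4)$ for $|t|\le T$ and $O(|t|^3/T^3)$ for $|t|>T$. Assumption \ref{A1} gives $\E[|x_e|^3;|x_e|>T]\le4\varepsilon(T)/T$. So the conditional mean of the bracket is at least
\[
-C\mathfrak m\,\vartheta_e^4\gamma_e-C\varepsilon(c/\sigma)\big(\vartheta_e^4+N^{-2}\big).
\]
To sum over $e$ we return from $H^e$ to $H$. With probability at least $3/4$, independently of $H^e$, the noise entry at $e$ has modulus at most $2$. In that case $H\in\mG_{\Lambda_2}$, and Lemma \ref{stab} can be applied at $H$. Hence
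\[
\E\big[(1_{\mG_{\Lambda_1}}\vartheta_e^4\gamma_e)(H^e)\big]\lesssim\E\big[(1_{\mG_{\Lambda_2}}\vartheta_e^4\gamma_e)(H)\big],
\]
and the same holds without $\gamma_e$. By \eqref{ap4}, $\frac{d}{d\theta}\E\Phi(H)\ge-C(\sigma\mathfrak m+\varepsilon(c/\sigma))$. Integrating both steps over $0\le\theta\le1$ proves the proposition. \qed

\section{Proof of Theorem \ref{local} and Proposition \ref{tail}}
In Sections 6 and 7 the noise is Gaussian.

\subsection{A real characteristic}
Let $H_t=A+\mH(X_t)$, where $X_t$ is a matrix of independent standard Brownian motions, and take $H=H_1$. For $s>0$ put $\Pi_s=(\Omega+s-A)^{-1}=\Pi(1+s\Pi)^{-1}$.

\begin{Lemma}\label{flow}
Let $L\ge1$ and $s=L/\sigma$. There are an event $\Xi_L$, with $\bP(\Xi_L^c)\le C_pL^{-p}$ for all $p$, and a random matrix $Z=z_1P_1+z_2P_2$ with the following properties. On $\Xi_L$ we have $Z>H$, and $G_*=(Z-H)^{-1}$ satisfies
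\begin{equation}\label{fl1}
\|Z-E_+-s^2\mS(\Pi^2\Pi_s)\|\le\sigma,\qquad |\Tr(G_*-\Pi_s)|\le\sigma^{-1},\qquad \|G_*\|\gtrsim L^{-5}\sigma^{-1}.
\end{equation}
For deterministic $\bu$ and $\bv$,
\begin{equation}\label{fl2}
\big\|1_{\Xi_L}|G_*\bu|\big\|_p\le C_p\sigma^{-1}|\Pi\bu|,\qquad \big\|1_{\Xi_L}\bu^\top(G_*-\Pi_s)\bv\big\|_p\le C_p\sigma^{-1}|\Pi\bu||\Pi\bv|.
\end{equation}
The constants do not depend on $L$.
\end{Lemma}
\begin{proof}
\textbf{Initial data.} Put
\[
\beta_a=1-\Tr P_a\Pi_s^2\in[0,1],\qquad \beta=\tfrac12(\beta_1+\beta_2),\qquad \tau^3=\Tr\Pi_s^3,\qquad \eta=\tau^2/\beta .
\]
The number $2\beta=\Tr(\Pi^2-\Pi_s^2)$ lies between $s\Tr\Pi^2\Pi_s$ and $2s\Tr\Pi^2\Pi_s$. In particular $\tau^3\le2\beta/s$. Since $s\|\Pi\|\le2L$, we obtain
\begin{equation}\label{param}
\sigma^2\le\beta\le8L\sigma^2,\qquad \frac{2\sigma}{3L}\le\tau\le2\sigma,\qquad \eta^3\le\frac4{s^2\beta}\le\frac4{L^2}.
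\end{equation}
Let $D_0=I+\frac14(\beta_1-\beta_2)J$, so that $\frac34\le D_0\le\frac54$, and let $\hat D_0=D_0-\mS(\Pi_sD_0\Pi_s)$. The numbers $S_{ab}=\Tr P_a\Pi_sP_b\Pi_s$ are nonnegative and $S_{aa}+S_{12}=1-\beta_a$. From $\Tr(J\Pi_s)^2\ge0$ we get $S_{12}\le\frac12$. The two diagonal values of $\hat D_0$ are
\[
\beta_2+\tfrac14(\beta_1-\beta_2)(1-S_{12}+S_{22}),\qquad \beta_1+\tfrac14(\beta_2-\beta_1)(1-S_{12}+S_{11}).
\]
Each is a convex combination of $\beta_1$ and $\beta_2$ with both weights at least $\frac18$. Hence $\beta/4\le\hat D_0\le2\beta$.

\medskip\noindent\textbf{The flow.} For each Brownian path solve, as long as $Z_t>H_t$,
\[
\dot Z_t=\mS(G_t),\qquad \dot D_t=-\mS(F_t),\qquad\text{where}\quad G_t=(Z_t-H_t)^{-1},\quad F_t=G_tD_tG_t,
\]
starting from $Z_0=\Omega+s$ and $D_0$. Let $T_t=\Tr(G_tD_t)^3$. In It\^o's formula, computed with \eqref{contract}, all terms containing $\mS$ cancel:
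\begin{align*}
dG&=G\,dH\,G+G\mT(G)G\,dt,\\
dF&=G\,dH\,F+F\,dH\,G+\big(G\mT(G)F+F\mT(G)G+G\mT(F)G\big)dt,\\
dT&=3\Tr(FDF\,dH)+3\Tr\big(\mT(G)FDF+\mT(F)FDG\big)dt .
\end{align*}
We also follow
\[
\hat Z_t=Z_t+(1-t)\mS(G_t),\qquad \hat D_t=D_t-(1-t)\mS(F_t),
\]
which satisfy $d\hat Z=(1-t)\mS(dG)$ and $d\hat D=-(1-t)\mS(dF)$. From \eqref{det1} and $\Pi_s=\Pi-s\Pi^2+s^2\Pi^2\Pi_s$ we get $\hat Z_0=E_++s^2\mS(\Pi^2\Pi_s)$.

Let $\mathfrak t$ be the first time at which one of the inequalities
\[
\|\hat D_t-\hat D_0\|<\beta/8,\qquad \|\mS(F_t-F_0)\|<1/8,\qquad |T_t-T_0|<T_0/2
\]
fails, with $\mathfrak t=1$ if none fails before time $1$. Put $b_t=1-t+\beta$ and $r_t=\tau/b_t$. For $t\le\mathfrak t$, as long as $D_t\ge0$, we have both $\mS(F_t)\ge0$ and $\mS(F_t)\ge\frac58-\hat D_0$. Therefore
\[
3b_t\ \ge\ D_t=\hat D_t+(1-t)\mS(F_t)\ \ge\ \tfrac12\hat D_0+\tfrac14(1-t)\big(\tfrac58-\hat D_0\big)\ \ge\ b_t/16 .
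\]
By continuity these bounds hold for all $t\le\mathfrak t$. As $T_t\asymp\tau^3$, it follows that
\begin{equation}\label{schatten}
\Tr G_t^3\asymp r_t^3,\qquad \Tr G_t^k\lesssim r_t^k\quad(k\ge3),\qquad \|G_t\|\lesssim r_t .
\end{equation}
In particular the solution exists up to time $\mathfrak t$.

\medskip\noindent\textbf{Traces.} The quadratic variation of $\Tr(B\,dH)$ is at most $2\|B\|_{\HS}^2dt$. Use \eqref{schatten} and H\"older's inequality for Schatten norms. Up to time $\mathfrak t$, each process in the table below (each diagonal value, in the case of a matrix) has drift $O(\alpha_tr_t^2)$ and quadratic variation rate $O(\alpha_t^2r_t^2)$, and $\alpha_t\le\alpha$:
\[
\begin{array}{c|ccccc}
\text{process}&\mS(G)&\hat Z&\mS(F)&\hat D&T\\\hline
\alpha_t&r_t&b_tr_t&b_tr_t^2&b_t^2r_t^2&b_t^3r_t^3\\
\alpha&\tau/\beta&\tau&\eta&\eta\beta&\tau^3
\end{array}
\]
We have $\int_0^1r_t^2dt\le\eta\le2$. By the Burkholder-Davis-Gundy inequality, the increment of each process over $[0,\mathfrak t]$ has $L^p$ norm at most $C_p\alpha\sqrt\eta$. Let $\Xi_L$ be the event that $\mathfrak t=1$, $\|\hat Z_1-\hat Z_0\|\le\sigma$ and $|\Tr(G_1-G_0)|\le\sigma^{-1}$. By \eqref{param} and Markov's inequality, $\bP(\Xi_L^c)\le C_p\eta^{p/2}\le C'_pL^{-p/3}$ for every $p$.

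Take $Z=Z_1=\hat Z_1$. The first two bounds in \eqref{fl1} hold by the definition of $\Xi_L$. For the third, $\Tr G_1^2\lesssim\beta^{-1}\Tr F_1\lesssim\beta^{-1}$, and so
\[
\|G_1\|\ge\Tr G_1^3/\Tr G_1^2\gtrsim\tau^3/\beta^2\gtrsim L^{-5}\sigma^{-1}.
\]

\noindent\textbf{Vectors.} Let $\psi_t=\bu^\top F_t\bu\asymp b_t|G_t\bu|^2$. Its drift is $O(r_t^2\psi_t)$ and its quadratic variation rate is $O(r_t^2\psi_t^2)$. By It\^o's formula and Gronwall's lemma, $\E\psi_{t\wedge\mathfrak t}^p\le C_p\psi_0^p$. Since $\psi_0\le2|\Pi\bu|^2$,
\[
\big\|1_{t\le\mathfrak t}|G_t\bu|\big\|_p\le C_pb_t^{-1/2}|\Pi\bu|.
\]
At $t=1$ this gives the first bound in \eqref{fl2}. The process $\bu^\top G_t\bv$ has drift $O(r_t|G_t\bu||G_t\bv|)$ and quadratic variation rate $O(|G_t\bu|^2|G_t\bv|^2)$. By the Burkholder-Davis-Gundy and Minkowski inequalities,
\[
\|\bu^\top(G_{\mathfrak t}-\Pi_s)\bv\|_p\le C_p\big(\tau/\beta+\beta^{-1/2}\big)|\Pi\bu||\Pi\bv|,
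\]
and \eqref{param} gives the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Let $z=E_++\sigma w$ and $U=\bu^\top(G(z)-\Pi)\bv$. On $\Xi_L$,
\[
G(z)-\Pi=-s\Pi\Pi_s+(G_*-\Pi_s)+G_*(Z-z)G_*+G_*(Z-z)G(z)(Z-z)G_* .
\]
Here $\|G(z)\|\lesssim\sigma^{-1}$, and $\|Z-z\|\lesssim L^2\sigma$ because $0\le s^2\mS(\Pi^2\Pi_s)\le8L^2\sigma$. By \eqref{fl2},
\[
\|1_{\Xi_L}U\|_{2p}\lesssim L^4\sigma^{-1}|\Pi\bu||\Pi\bv|.
\]
Almost surely $\Xi_{2^j}$ occurs for some $j\ge0$. Splitting according to the first such $j$,
\[
\|U\|_p\le\|1_{\Xi_1}U\|_p+\sum_{j\ge1}\|1_{\Xi_{2^j}}U\|_{2p}\,\bP(\Xi_{2^{j-1}}^c)^{1/(2p)}\lesssim\sigma^{-1}|\Pi\bu||\Pi\bv|.
\]
This proves the theorem. \qed

\subsection{Proof of Proposition \ref{tail}}
On $\Xi_L$ we have $\lambda_1\ge\min(z_1,z_2)-\|G_*\|^{-1}\ge E_+-CL^5\sigma$. This gives the lower tail.

For the upper tail we use the classical Gaussian comparison for operator norms, see \cite{DSz}; its connection with Lehner's formula is also exploited in \cite{CY,St}. Let $\zeta_0\in\mathbb R$ and $\zeta\in\mathbb R^{M+N}$ be standard Gaussian and independent of $X$. Let $\by=(\bu,\bv)$ range over pairs of unit vectors in $\mathbb R^M\times\mathbb R^N$. The processes $\bu^\top X\bv+\zeta_0$ and $\zeta^\top\by$ have equal variances. The covariance of the first exceeds that of the second by $(1-\bu^\top\bu')(1-\bv^\top\bv')\ge0$. By Slepian's lemma, $\lambda_1+\zeta_0$ is stochastically smaller than $\max_\by(\frac12\by^\top A\by+\zeta^\top\by)$. For every $s>0$,
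\[
\tfrac12\by^\top A\by+\zeta^\top\by=\tfrac12(\omega_1+\omega_2)+s-\tfrac12\by^\top\Pi_s^{-1}\by+\zeta^\top\by\le\tfrac12(\omega_1+\omega_2)+s+\tfrac12\zeta^\top\Pi_s\zeta .
\]
Moreover $\E\exp(\frac s2\zeta^\top\Pi_s\zeta)=\det(1-s\Pi_s)^{-1/2}=\det(1+s\Pi)^{1/2}$. Therefore
\[
\log\E e^{s(\lambda_1-E_+)}\le\frac{s^2}2+\frac12\Tr\big(\log(1+s\Pi)-s\Pi\big)=\frac12\Tr\ell(s\Pi),
\]
where we used $\Tr\Pi^2=2$. Take $s=\theta/\sigma$ and use $\ell(y)\le y^3/3$. Markov's inequality with $\theta=\sqrt t/2$ completes the proof of \eqref{laplace}. \qed

\section{Loop equations and Proof of Proposition \ref{gauss}}
By orthogonal invariance we may take $R$ diagonal. In this section $z=E_++\sigma w$, $G=G(z)$, $\Gamma=G-\Pi$ and
\[
m_N(w)=-\sigma\Tr\Gamma=\sigma\Tr\Pi+\sum_k\frac1{\hl_k-w}.
\]

\subsection{Preliminary estimates}
Until Section \ref{necess} we assume $K\to\infty$. Then $\varrho\to0$ and $\sigma^2\le\varrho$ by \eqref{det2}. We write $\mO(a)$ for a variable whose $L^p$ norm is at most $C_pa$ for every $p$, uniformly for spectral parameters $w$ in compact subsets of $\mathbb C\setminus\mathbb R$. By Cauchy's formula, an $L^p$ bound on a holomorphic function passes to its derivatives and divided differences in $w$.

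The matrix $\Pi$ is a direct sum of blocks of size at most two. Write $i\sim j$ if $i$ and $j$ lie in the same block, and let $p_i$ be the norm of the block containing $i$. Then
\begin{equation}\label{psum}
\sum_ip_i^2\le4,\qquad \sum_ip_i^r\lesssim\varrho^{r-3}\sigma^r\quad(r\ge3).
\end{equation}
Let $B$ be a product of $r$ factors $\Pi$ and any number of factors $J$. By Theorem \ref{local}, $\Tr B\Gamma=\mO(\sigma^{-1}\sum p_i^{r+2})$, that is,
\begin{equation}\label{trB}
\Tr B\Gamma=\mO(\sigma^{-1}),\quad \mO(\sigma^2),\quad \mO(\varrho\sigma^3)\qquad\text{for } r=0,1,2\text{ respectively}.
\end{equation}
In particular $m_N=\mO(1)$.

Let $\check G(z)=JG(z)J=(z+H)^{-1}$, so that $\mT(G^k)=\frac12(G^k-\check G^k)$. We have $\check G(z')G(z)=(G(z)+\check G(z'))/(z+z')$. Since $E_+^{-1}\le8\sigma^3$, \eqref{psum} and \eqref{trB} give
\begin{equation}\label{mirror}
\Tr\Pi^r\check G(z')G(z)=\mO(\sigma^{3r}),\qquad r=1,2.
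\end{equation}
As $\Tr JG=(M-N)/z$, Lemma \ref{det} gives
\[
\mS(\Gamma)=-\frac{m_N}{2\sigma}+\alpha J,\qquad \alpha=\frac{N-M}2\Big(\frac1z-\frac1{E_+}\Big)=O(\sigma).
\]
By \eqref{det1} we also have $\Gamma=\Pi(W-\mS(\Pi)-\sigma w)G$. Hence for $r=1,2$,
\begin{equation}\label{master}
\Tr\Pi^{r-1}\Gamma=\Delta_r+\Tr\Pi^r\Big(-\frac{m_N}{2\sigma}-\sigma w+\alpha J\Big)G+\frac12\Tr\Pi^rG^2+\mO(\sigma^{3r}),
\end{equation}
where, by \eqref{contract},
\begin{equation}\label{Delta}
\Delta_r=\Tr\Pi^r\big(W-\mS(G)-\mT(G)\big)G=\sum_e(x_eU_e-\partial_eU_e),\qquad U_e=\Tr\Pi^rV_eG .
\end{equation}
The next lemma closes the equations. It is here that the condition $K\to\infty$ does its work.

\begin{Lemma}\label{closure}
$\Tr\Pi\Gamma=\sigma^2(-4m_N(w)+\mathcal E(w))$, where $\|\mathcal E(w)\|_2\lesssim\varrho$ locally uniformly in $\mathbb C\setminus\mathbb R$.
\end{Lemma}
\begin{proof}
Take $r=2$ in \eqref{master}. Using $\Tr\Pi^3=8\sigma^3$, $G^2=-\sigma^{-1}\partial_w\Gamma$ and \eqref{trB}, we get
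\[
\Tr\Pi\Gamma=\Delta_2-4\sigma^2m_N+\mO(\varrho\sigma^2).
\]
Two Gaussian integrations by parts give
\[
\E|\Delta_2|^2=\sum_e\E|U_e|^2+\sum_{e,f}\E\,\partial_fU_e\,\overline{\partial_eU_f}.
\]
Define positive semidefinite matrices by $\sM_{ij}=p_i1_{i\sim j}+\sigma^{-1}p_ip_j$ and $\sB=\operatorname{diag}(p_i^2)$. By Theorem \ref{local}, $G_{ij}=\mO(\sM_{ij})$ and $(G\Pi^2)_{ij}=\mO((\sM\sB)_{ij})$. So the first sum is at most a constant times $\|\sM\sB\|_{\HS}^2\lesssim\sigma^{-2}\sum p_i^6\lesssim\varrho^3\sigma^4$.

For the second sum, $\partial_fU_e=\sum G_{ab}(G\Pi^2)_{cd}$, where $(a,d)$ runs over the two orderings of $e$ and $(b,c)$ over those of $f$. The orderings in $\partial_fU_e$ and $\partial_eU_f$ can be matched in four ways. So the second sum is at most a constant times
\[
\Tr\sM^2\,\Tr(\sM\sB)^2+2\Tr\sM^3\sB\sM\sB+(\Tr\sM^2\sB)^2\le3\Tr\sM^2\,\Tr(\sM\sB)^2+(\Tr\sM^2\sB)^2 .
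\]
By \eqref{psum}, $\Tr\sM^2\lesssim\sigma^{-2}$, $\Tr(\sM\sB)^2\lesssim\varrho^2\sigma^6$ and $\Tr\sM^2\sB\lesssim\varrho\sigma^2$. Hence $\E|\Delta_2|^2\lesssim\varrho^2\sigma^4$.
\end{proof}

\subsection{Loop equations}
Take $r=1$ in \eqref{master}. Since $\Tr\Pi^2=2$ and $\Tr J\Pi^2=0$, the term $-m_N/\sigma$ appears on both sides and cancels. With Lemma \ref{closure} we are left with
\begin{align*}
\Delta_1&=2\sigma w+\frac{m_N}{2\sigma}\Tr\Pi\Gamma+\frac1{2\sigma}\partial_w\Tr\Pi\Gamma+\mO(\sigma^3)\\
&=-2\sigma\big(m_N^2+m_N'-w\big)+\frac\sigma2\big(m_N\mathcal E+\mathcal E'\big)+\mO(\sigma^3).
\end{align*}
Let $z_j=E_++\sigma w_j$. We have $\partial_em_N(w_j)=-\sigma\Tr V_eG(z_j)^2$ and $G(z_j)^2G(z)=\partial_{z_j}\frac{G(z)-G(z_j)}{z-z_j}$. By \eqref{contract}, \eqref{mirror} and Lemma \ref{closure}, for $U_e=\Tr\Pi V_eG$,
\begin{align*}
\sum_eU_e\,\partial_em_N(w_j)&=-2\sigma\Tr\Pi\,\mT\big(G(z_j)^2\big)G(z)\\
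&=4\sigma\,\partial_{w_j}\frac{m_N(w)-m_N(w_j)}{w-w_j}-\sigma\,\partial_{w_j}\frac{\mathcal E(w)-\mathcal E(w_j)}{w-w_j}+\mO(\sigma^3).
\end{align*}
For $\psi=\prod_jm_N(w_j)$, integration by parts in \eqref{Delta} gives $\E\Delta_1\psi=\sum_e\E U_e\partial_e\psi$. Insert the last two displays and divide by $2\sigma$. The terms containing $\mathcal E$ are $O(\varrho)$ by the Cauchy-Schwarz inequality, because $m_N=\mO(1)$. So the left side of \eqref{loop} is $O(\varrho)$.

By Theorem \ref{BHthm}, $\sum_k\delta_{\hl_k}$ converges vaguely in distribution to the Airy$_1$ point process. By \eqref{laplace} no point escapes to $+\infty$. Hence $(\hl_1,\dots,\hl_k)$ converges to $(a_1,\dots,a_k)$ for every $k$.

\subsection{Necessity}\label{necess}
Suppose now that $(\hl_1,\dots,\hl_k)$ converges to $(a_1,\dots,a_k)$ for every $k$, and that $K$ stays bounded along a subsequence. Let $\pi_{1,N}\ge\pi_{2,N}\ge\cdots$ be the eigenvalues of $\Pi/\sigma$. Then $\sum_i\pi_{i,N}^3=8$ and $\pi_{i,N}\le2i^{-1/3}$, and $\pi_{1,N}=\varrho$ is bounded below. Pass to a further subsequence along which $\pi_{i,N}\to\pi_i$ for every $i$, and put
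\[
c_*=1-\frac18\sum_i\pi_i^3\in[0,1).
\]
For every continuous function $h$ on $[0,2]$,
\begin{equation}\label{hlimit}
\sum_i\pi_{i,N}^3h(\pi_{i,N})\longrightarrow8c_*h(0)+\sum_i\pi_i^3h(\pi_i).
\end{equation}
We show that $c_*>0$, and then that $c_*=1$, which is a contradiction.

\medskip\noindent\textbf{Step 1.} By \eqref{laplace}, Fatou's lemma and \eqref{hlimit},
\[
\log\E e^{\theta a_1}\le\tfrac43c_*\theta^3+\tfrac12\sum_i\ell(\theta\pi_i).
\]
The last sum is $o(\theta^3)$ as $\theta\to\infty$, by dominated convergence. By \eqref{airy} with $t=\theta^2$, the left side is at least $(\frac13-o(1))\theta^3$. Hence $c_*\ge\frac14$. This forces $\sigma\to0$, because $\sum_{i>k}\pi_{i,N}^3\le4k^{-1/3}\sigma^{-2}$ for every $k$.

\medskip\noindent\textbf{Step 2.} Fix $L$ and use Lemma \ref{flow}. On $\Xi_L$ let $z_*=\sqrt{z_1z_2}$ and $\Theta=(Z/z_*)^{1/2}$. Since $\Theta H\Theta=H$, we have $z_*>\lambda_1$ and $G(z_*)=\Theta G_*\Theta$. By \eqref{fl1} and \eqref{det2},
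\[
z_*=\tfrac12(z_1+z_2)+O(L^4\sigma^2/E_+),\qquad \|\Theta^2-I\|\lesssim L^2\sigma/E_+,\qquad \Tr G_*\lesssim E_+ .
\]
So $\Tr G(z_*)=\Tr G_*+O(L^2\sigma)$. Also $\sigma\Tr(\Pi-\Pi_s)=2L+O(L^2\sigma^2)$. Put $w_*=(z_*-E_+)/\sigma$. For large $N$, \eqref{fl1} now gives, on $\Xi_L$,
\begin{equation}\label{point}
|w_*-w_L|\le2,\qquad |m_N(w_*)-2L|\le2,\qquad\text{where}\quad w_L=\lim_{N}\frac{L^2}2\sum_i\frac{\pi_{i,N}^3}{1+L\pi_{i,N}}.
\end{equation}
By \eqref{hlimit}, $w_L\sim4c_*L^2$ as $L\to\infty$.

By Theorem \ref{local}, $m_N(i)$ is tight, so the Nevanlinna functions $m_N$ are tight. Along a further subsequence we may use a Skorokhod representation in which $\hl_k\to a_k$ for all $k$ and $m_N\to m$ locally uniformly in the upper half-plane. The convergence then extends to $(a_1,\infty)$. The Nevanlinna representation of the limit is
\[
m(w)=b_0+b_1w+\sum_k\Big(\frac1{a_k-w}-\frac{a_k}{1+a_k^2}\Big),
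\]
with random $b_0\in\mathbb R$ and $b_1\ge0$. By \eqref{airy} the sum is $(1+o(1))\sqrt w$ as $w\to+\infty$. So almost surely $m(w)/\sqrt w$ tends to $1$ or to $\infty$.

On the other hand, $m_N$ is increasing on $(\hl_1,\infty)$. By \eqref{point}, the probability that
\[
m(w_L-2)\le2L+2\quad\text{and}\quad m(w_L+2)\ge2L-2
\]
tends to one as $L\to\infty$. So the limit of $m(w)/\sqrt w$ equals $c_*^{-1/2}$, which is finite by Step 1. Hence $c_*=1$. This contradiction shows that $K\to\infty$ and completes the proof of Proposition \ref{gauss}. \qed

\end{document}
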